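# A symmetry proof of the classification of single jump local martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herdegen and Herrmann classified the processes that follow a deterministic curve up to a random time, make a compensating jump, and then stay constant. We give a short proof of their full classification, including localisation in the raw natural filtration and failure of the semimartingale property in every filtration. The starting point is that such a process is an average of an antisymmetric kernel. The only martingale theorem used is optional stopping on a finite set of times.

## 1. The theorem

Let $\gamma$ be a $(0,\infty)$-valued random variable with distribution function $G$. Put
$$
\bar G=1-G,\qquad T=\sup\{t:G(t)<1\}\in(0,\infty],\qquad p=P(\gamma=T).
$$
Let $F:[0,\infty)\to\mathbb R$ satisfy
$$
F(t)=F(0)+\int_{(0,t]}f\,dG,\qquad t<T,
$$
where $f$ is a real Borel function that is $dG$-integrable on $(0,t]$ for every $t<T$. We set $f=0$ on $[T,\infty)$. Write $F_-(v)=F(v-)$ and define
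$$
h=F_--f\bar G\quad\text{on }(0,T).
$$
For $v\ge T$, put $h(v)=F(T-)$ if $p>0$ and this limit exists in $\mathbb R$, and put $h(v)=0$ otherwise. The process to be classified is
$$
M_t=F(t)\mathbf 1_{\{t<\gamma\}}+h(\gamma)\mathbf 1_{\{t\ge\gamma\}},\qquad 0\le t\le T .
$$
In the notation of [HH], $T=t_G$, $h=\mathcal A^GF$ and $M=\mathcal M^GF$. Since $\gamma\le T$ a.s., we have $M_T=h(\gamma)$ a.s. We write $L^1$ for $L^1((0,T),dG)$.

We use the definitions of [HH]. Filtrations need not be complete or right-continuous. The filtration $\mathbb F^\gamma$ is given by $\mathcal F^\gamma_t=\sigma(\{\gamma\le s\}:s\le t)$, and $\mathbb F^M\subset\mathbb F^\gamma$ is the raw filtration generated by $M$.

Martingales have a.s. càdlàg paths. An *$\mathcal H^1$-martingale* is a martingale $X$ with $E\sup_t|X_t|<\infty$. A process $X$ is a *local martingale on $[0,T]$* if there are increasing stopping times $\tau_n\le T$ such that $P(\tau_n=T)\to1$ and each $X^{\tau_n}$ is a martingale on $[0,T]$. It is *strict* if it is not a martingale in any filtration. A *semimartingale on $[0,T]$* is the sum of a local martingale and an adapted process whose paths are a.s. càdlàg and of finite variation on $[0,T]$.

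Unless another filtration is specified, we use $\mathbb F^\gamma$.

**Theorem** (Herdegen–Herrmann).

1. *$M$ is a martingale on $[0,T)$. It is integrable on $[0,T]$ if and only if $h\in L^1$.*

2. *$M$ is an $\mathcal H^1$-martingale on $[0,T]$ (in $\mathbb F^\gamma$, or equivalently in some filtration) if and only if $h\in L^1$ and $F_-\in L^1$.*

3. *Let $h\in L^1$. Then $\ell=\lim_{t\uparrow T}F(t)\bar G(t)$ exists in $\mathbb R$. If $p>0$, then $M$ is an $\mathcal H^1$-martingale on $[0,T]$. If $p=0$, then $EM_T-EM_0=-\ell$ and*
$$
E[M_T\mid\mathcal F^\gamma_s]=M_s-\frac{\ell}{\bar G(s)}\mathbf 1_{\{s<\gamma\}},\qquad s<T. \tag{1}
$$

4. *If $p=0$, then $M$ is a local martingale on $[0,T]$, with a localising sequence of $\mathbb F^M$-stopping times.*

5. *If $p>0$ and $h\notin L^1$, then $M$ is not a semimartingale on $[0,T]$ in any filtration.*

This contains Theorem 3.5 and Lemmas 3.1, 3.4, 3.7 and 3.9 of [HH]. A martingale on the closed interval $[0,T]$ is uniformly integrable, so the decision diagram [HH, Figure 3.1] can be read off directly.

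| Endpoint | Conditions | $M$ on $[0,T]$ |
|---|---|---|
| $p>0$ | $h\notin L^1$ | not a semimartingale |
| $p>0$ | $h\in L^1$ | $\mathcal H^1$-martingale |
| $p=0$ | $h\notin L^1$ | nonintegrable local martingale |
| $p=0$ | $h\in L^1$, $\ell\ne0$ | integrable strict local martingale: a supermartingale if $\ell>0$, a submartingale if $\ell<0$ |
| $p=0$ | $h\in L^1$, $\ell=0$, $F_-\notin L^1$ | uniformly integrable martingale, not in $\mathcal H^1$ |
| $p=0$ | $h\in L^1$, $\ell=0$, $F_-\in L^1$ | $\mathcal H^1$-martingale |

## 2. Earlier work and what is new

Martingales in $\mathbb F^\gamma$ were described by Dellacherie [D] and by Chou and Meyer [CM]. The classification is due to Herdegen and Herrmann [HH]. Their proof starts from an integration by parts formula (Lemma 2.4) and three lists of equivalent integrability conditions (Lemmas 2.5, 2.6 and 2.8). It proves the $\mathcal H^1$ property separately for $p=0$ and $p>0$, and it localises by cases, according to whether $F$ is eventually constant. Part 5 rests on the continuity in probability of elementary integrals against a semimartingale, quoted from [WW, Proposition 7.1.7].

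Gushchin [Gu] gave a second approach, in a more general model where extra randomness is revealed at time $\gamma$. He reduces the local martingale property to constancy of expectations (Theorem 1), solves the resulting functional equation (Proposition 3), and classifies the solutions (Theorem 4). These statements are relative to the single jump filtration, whereas parts 4 and 5 above also involve other filtrations. Passage to the natural filtration is the subject of a separate paper by Gushchin and Zhunussova [GZ]. Zhunussova [Z] adds initial information to the model. We do not treat these larger models.

The contribution here is the proof, which makes three simplifications.

* **An antisymmetric kernel replaces the analytic preliminaries.** Formula (2) below gives constant expectation and an integrable majorant at once. The resulting lemma covers the martingale property before $T$, both $\mathcal H^1$ cases, and the localised processes. It needs no integration by parts, functional equation or martingale convergence theorem.
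* **One localising sequence works for every $F$.** We use the passage times of the total variation of $M$.
* **Optional stopping replaces stochastic integration theory.** Part 5 is proved directly, by stopping a martingale with finitely many steps.

Several ingredients are borrowed. The atom argument (4) is classical, and its use to reduce everything to expectations follows [Gu, Theorem 1]. The quantity $V(T)$ below occurs in [HH, Lemmas 2.6 and 2.8]. From [HH] we also take the ideas of localising so that $M$ is in effect stopped at deterministic times, and of testing part 5 with deterministic step functions. The kernel is a weighted form of the pairwise comparison score used in rank tests, as in Gehan [Ge]. I do not know of an earlier use of it for this classification.

## 3. Proof

### The kernel

With $\operatorname{sgn}0=0$, put
$$
k_t(v,u)=\operatorname{sgn}(v-u)\,f(v\wedge u)\,\mathbf 1_{\{v\wedge u\le t\}} .
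$$
Then $k_t(v,u)=-k_t(u,v)$, and
$$
M_t=F(0)+\int k_t(\gamma,u)\,dG(u). \tag{2}
$$
In words, two players have independent lifetimes with law $G$, and the first to die pays the survivor the current value of $f$. Then $M_t-F(0)$ is one player's gain by time $t$, averaged over the other's lifetime.

To verify (2), split the integral at $u=\gamma$. It becomes
$$
\int_{(0,t]\cap(0,\gamma)}f\,dG\;-\;f(\gamma)\bar G(\gamma)\mathbf 1_{\{\gamma\le t\}}, \tag{3}
$$
which is $M_t-F(0)$ by definition whenever $t\wedge\gamma<T$. Outside one null set, the only remaining case is $t=\gamma=T$ with $p>0$. There, both sides of (2) equal $F(T-)$ provided the integral converges absolutely. So, almost surely, (2) holds for all $t\le T$ at which its integral converges absolutely.

Next, let $s\le t\le T$ with $s<T$. The increment $M_t-M_s$ vanishes outside $\{s<\gamma\}$, and every set in $\mathcal F^\gamma_s$ either contains this event or is disjoint from it. Hence, if $M_s$ and $M_t$ are integrable,
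$$
E[M_t-M_s\mid\mathcal F^\gamma_s]=\frac{EM_t-EM_s}{\bar G(s)}\,\mathbf 1_{\{s<\gamma\}}. \tag{4}
$$

**Lemma.** *Let $b\in[0,T]$. If $V(b):=\int_{(0,b]}|f|\bar G\,dG$ is finite, then the stopped process $M^b$ is an $\mathcal H^1$-martingale on $[0,T]$.*

*Proof.* By symmetry and Tonelli's theorem,
$$
E\int|k_b(\gamma,u)|\,dG(u)=2\iint_{u<v}|f(u)|\mathbf 1_{\{u\le b\}}\,dG(v)\,dG(u)=2V(b)<\infty .
$$
For $t\le b$ we have $|k_t|\le|k_b|$. So (2) gives $E\sup_{t\le b}|M_t-F(0)|\le2V(b)$, and dominated convergence shows that $M^b$ is a.s. càdlàg. An integrable antisymmetric kernel has double integral zero, so $EM_t=F(0)$ for all $t\le b$. Now apply (4). ∎

### Part 1

For $b<T$ we have $V(b)<\infty$, so the Lemma applies. The second assertion follows from $M_T=h(\gamma)$ a.s.

### Part 2

On $\{\gamma<T\}$ we have $h(\gamma)=M_\gamma$ and $F(\gamma-)=M_{\gamma-}$. Thus $E\sup_t|M_t|<\infty$ implies $h,F_-\in L^1$.

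Conversely, if $h,F_-\in L^1$, then $f\bar G=F_--h\in L^1$. So $V(T)<\infty$, and the Lemma applies with $b=T$.

### Part 3

For $t<T$, the equality $EM_t=F(0)$ reads
$$
F(t)\bar G(t)=F(0)-\int_{(0,t]}h\,dG .
$$
Since $h\in L^1$, the right side is bounded and converges to $\ell=F(0)-\int_{(0,T)}h\,dG$ as $t\uparrow T$.

If $p>0$, then $\bar G\ge p$ on $[0,T)$. So $F$ is bounded there, and part 2 applies.

If $p=0$, then $\ell=F(0)-EM_T$, and (1) is (4) with $t=T$.

### Part 4

For $t<T$, let $W_t$ be the total variation of $M$ on $[0,t]$. The total variation of $F$ on $[0,t]$ is $w(t)=\int_{(0,t]}|f|\,dG$. With $\inf\emptyset=T$, put
$$
\tau_n=\inf\{t<T:W_t\ge n\},\qquad b_n=\inf\{t<T:w(t)\ge n\}.
$$

On $[0,T)$, every path of $M$ is right-continuous and locally of finite variation. So $W$ is nondecreasing and right-continuous. It is $\mathbb F^M$-adapted, because partitions with rational interior points suffice to compute it. Since $\{\tau_n\le t\}=\{W_t\ge n\}$ for $t<T$, the $\tau_n$ are increasing $\mathbb F^M$-stopping times. On the almost sure event $\{\gamma<T\}$ we have $W\le W_\gamma<\infty$. Hence $P(\tau_n=T)\to1$.

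Before $\gamma$, the functions $W$ and $w$ agree, so $\tau_n\wedge\gamma=b_n\wedge\gamma$. Since $M$ is constant from $\gamma$ on, it follows that $M^{\tau_n}=M^{b_n}$.

Finally, $V(b_n)\le w(b_n)<\infty$. This is clear if $b_n<T$, and if $b_n=T$ then $w(b_n)\le n$. By the Lemma, $M^{\tau_n}$ is a martingale on $[0,T]$.

### Part 5

Let $p>0$, so that $T<\infty$. Suppose that $M=X+A$ in some filtration, where $X$ is a local martingale and $A$ has finite variation on $[0,T]$. We show that $h\in L^1$.

Choose a localising time $\sigma$ for $X$ with $P(\sigma<T)<p$, and let $N$ be the martingale $X^\sigma$. The event $\{\gamma=\sigma=T\}$ has positive probability, and on it $N-F=-A$ on $[0,T)$. Almost every path of $N$ is bounded. So there are a constant $c>0$ and an event $B$ with $P(B)>0$ on which
$$
|N|\le c\qquad\text{and}\qquad\operatorname{Var}_{[0,T)}(N-F)\le c .
$$

Fix $0\le t_0<\dots<t_m<T$, and write $\Delta_i$ for the increment over $[t_{i-1},t_i]$. Put
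$$
D=\sum_{i=1}^m|\Delta_iF|,\qquad S_j=\sum_{i=1}^j\operatorname{sgn}(\Delta_iF)\,\Delta_iN\quad(0\le j\le m).
$$
Then $S$ is a martingale with $S_0=0$. Let $\rho$ be the first $j$ for which $S_j<-c$ or $|N_{t_j}|>c$, with $\rho=m$ if there is none.

* On $B$ we have $S_j\ge\sum_{i\le j}|\Delta_iF|-c$ for every $j$. So $\rho=m$ and $S_\rho\ge D-c$ there.
* Everywhere, $S_\rho\ge-2c-|N_{t_\rho}|$. This is trivial if $\rho=0$. Otherwise it follows from $S_{\rho-1}\ge-c$ and $|N_{t_{\rho-1}}|\le c$.

Optional stopping, applied to the martingale $S$ and the submartingale $|N|$, gives
$$
0=ES_\rho\ge D\,P(B)-2c-E|N_{t_\rho}|\ge D\,P(B)-2c-E|N_T| .
$$
This bounds $D$ independently of the partition. Hence $V(T)\le\operatorname{Var}_{[0,T)}F<\infty$. By the Lemma, $M_T$ is integrable, that is, $h\in L^1$. The Theorem is proved. ∎

## 4. The application to stochastic integrals

The kernel also gives a short proof of the application in [HH, Theorem 4.2], for a general law $G$. That result was inspired by an example of Cherny [C]. As in [HH], we compare $(J\bullet M)_T$ with $J(\gamma)M_T$.

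**Corollary.** *Let $p=0$, $f\ge0$ and $h\in L^1$, and suppose that $M$ is not an $\mathcal H^1$-martingale on $[0,T]$. Let $J$ be a $\{0,1\}$-valued Borel function such that, for some $\delta>0$,*
$$
P\big(\gamma>u,\ J(\gamma)\ne J(u)\big)\ge\delta\,\bar G(u),\qquad 0<u<T.
$$
*Then $J\bullet M$ is a strict local martingale on $[0,T]$, and $E|(J\bullet M)_T|=\infty$.*

*Proof.* Integrating $J$ pathwise against (3) shows that $J\bullet M$ is the single jump process with density $Jf$ and initial value $0$. By part 4 it is a local martingale.

Apply (2) to both processes. The contributions of $u>\gamma$ cancel, and almost surely
$$
J(\gamma)\big(M_T-F(0)\big)-(J\bullet M)_T=\int_{(0,\gamma)}\big(J(\gamma)-J(u)\big)f(u)\,dG(u).
$$
For fixed $\gamma$ the integrand does not change sign. So the expected absolute value of the right side is
$$
\int_{(0,T)}f(u)\,P\big(\gamma>u,\ J(\gamma)\ne J(u)\big)\,dG(u)\ge\delta\,V(T).
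$$
By the Lemma, $V(T)=\infty$. Since $M_T$ is integrable, $(J\bullet M)_T$ is not. ∎

In [HH, Theorem 4.2], $\gamma$ is uniform on $(0,1)$, and $J$ alternates between $1$ and $0$ on the intervals $I_n=(1-2^{-n},1-2^{-n-1}]$, $n\ge0$. For $u\in I_n$ we have $\bar G(u)\le2^{-n}$ and $P(\gamma\in I_{n+1})=2^{-n-2}$. So the Corollary applies with $\delta=1/4$.
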